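\documentclass[prd,amsmath,amssymb,nofootinbib,twocolumn,notitlepage]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Minimal Gravitational Wave Signal of Lepton Universality Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a lower bound on the gravitational wave background of the Left-Right SU(4) Model in terms of the size of lepton universality violation. No first order phase transition is needed. The seesaw sector removes the highest of the three peaks previously predicted for this model. It produces instead $\mathbb{Z}_2$ strings, which later become the edges of domain walls. Within the standard Nambu-Goto description of string loops, we show that such a network emits a minimal signal for every motion of the walls and every amount of plasma friction on them. If the walls form at the leptoquark scale, with a quartic coupling below one, then a $1\%$ shift in $R_K$ and a string tension $G\mu=10^{-8}$ imply $h^2\Omega_{\rm GW}>3.9\times10^{-11}$ at $25$ Hz.
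\end{abstract}

\maketitle

\section{Introduction}

The gauge interactions of the Standard Model (SM) treat the three lepton families alike, so tests of lepton universality are clean probes of new physics. The deviations once reported in the ratios $R_{K^{(*)}}$ motivated a number of theories with a vector leptoquark $(3,1)_{\frac23}$, among them the \emph{Left-Right SU(4) Model} \cite{FGG}. The later LHCb measurement agrees with the SM at the level of about $5\%$ \cite{LHCb}. A smaller effect remains possible, but the leptoquark responsible for it could be too heavy for any planned collider.

Gravitational waves provide another way to reach these scales. Multipeaked spectra from phase transitions were found for the Pati-Salam Cubed Model in \cite{Greljo} and for the Left-Right SU(4) Model in \cite{Fornal}, and related theories have been studied since \cite{Fabri}. These signals require strong first order transitions, which occur only for suitable quartic couplings. Moreover, the only peak of \cite{Fornal} in the band of the Einstein Telescope (ET) and Cosmic Explorer (CE) is not tied to the size of the flavor effect.

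A second source of gravitational waves is a network of domain walls bounded by strings \cite{KLSwalls,VE}. For string tension $\mu$ and wall tension $\sigma$, the walls become important at times $t\sim\mu/\sigma$ and cut off the flat string spectrum at low frequencies. The cutoff was estimated in \cite{MV} and computed for freely oscillating circular disks in \cite{Dunsky}. Later work includes applications to Higgs sectors \cite{Fu} and flavor symmetries \cite{Ghoshal}, and other network histories \cite{Bao,Maji}. These calculations adopt a particular evolution for the walls, typically one in which loops survive long after $\mu/\sigma$. Walls coupled to the plasma, however, experience friction \cite{GS,Nakayama,Blasi}, and it is not evident how much of the signal then remains.

Here we show that a definite part of it always remains. We bound the rate at which a wall can drain energy from a loop, and we prove that the fastest loss gives the smallest signal at each frequency. The result, Eq.\,(\ref{main}), applies to any local strings with one wall attached. To our knowledge, it is the first lower bound on their spectrum valid for arbitrary wall motion. We also show that the Left-Right SU(4) Model contains such defects, and that lepton universality violation limits the wall tension from above. This gives a minimal signal in the ET and CE band in terms of the shift in $R_K$, Eqs.\,(\ref{num}) and (\ref{fflavor}).

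\section{Left-right SU(4) model}

We recall only the ingredients needed below; the full model is given in \cite{FGG,Fornal}. The gauge group is
\begin{equation}
\mathcal G={\rm SU}(4)_L\times{\rm SU}(4)_R\times{\rm SU}(2)_L\times{\rm U}(1)' ,
\end{equation}
with couplings $g_L$, $g_R$, $g_2$, $g_1'$. It is broken to the SM group by
\begin{align}
\Sigma_L&=(4,1,1,\tfrac12), & \Sigma_R&=(1,4,1,\tfrac12),\nonumber\\
\Sigma&=(\bar4,4,1,0), & \Phi_{10}&=(1,\overline{10},1,-1),
\end{align}
whose vacuum expectation values (vevs) are
\begin{gather}
\langle\Sigma_{L,R}\rangle=\frac{v_{L,R}}{\sqrt2}\,e_4 ,\qquad
\langle\Phi_{10}\rangle=\frac{v_{10}}{\sqrt2}\,e_4e_4^T ,\nonumber\\
\langle\Sigma\rangle=\frac{v_\Sigma}{\sqrt2}\,{\rm diag}(1,1,1,z) .
\end{gather}
Here $e_4=(0,0,0,1)^T$ and $z>0$. The field $\Phi_{10}$ generates the right-handed neutrino masses, and $v_{10}\gtrsim10^{13}$ GeV is by far the largest vev.

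The light leptoquark $X_L$ has mass \cite{FGG}
\begin{equation}
M_{X_L}^2=\tfrac14g_L^2\left[v_L^2+(1+z^2)v_\Sigma^2\right]
\end{equation}
and couples to down quarks and charged leptons through a unitary matrix $L^d$. Let $\Delta C={\rm Re}(\Delta C_9^{\mu\mu}-\Delta C_9^{ee})$ be the resulting nonuniversal shift of the $b\to s\ell\ell$ Wilson coefficient, so that $|R_K-1|\approx0.5\,|\Delta C|$. The matching in Sec.\,III of \cite{FGG} gives
\begin{equation}
\frac{|\Delta C|}{0.6}=\frac{(23\,{\rm TeV})^2g_L^2}{M_{X_L}^2}
\left|{\rm Re}(L^d_{22}L^{d*}_{32}-L^d_{21}L^{d*}_{31})\right| .
\end{equation}
The rows of $L^d$ are unit vectors, so the last factor is at most one. Therefore
\begin{equation}\label{vL}
v_L\le46\ {\rm TeV}\,\sqrt{0.6/|\Delta C|}\ .
\end{equation}
We treat $\Delta C$ as a free parameter.

The symmetry breaking chain of \cite{Fornal} starts with the vev $v_R\approx5$ PeV. Including $v_{10}$ changes this chain in three ways.

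\vspace{2mm}\noindent
$(1)$ \underline{\emph{Strings}}\\[1mm]
The gauge orbit of $\langle\Phi_{10}\rangle$ consists of the matrices $v_{10}\,n^*n^\dagger/\sqrt2$, where $n$ is a unit vector in $(1,4,1,\frac12)$. Since $n$ and $-n$ give the same matrix, the orbit is $S^7/\mathbb Z_2$, whose fundamental group is $\mathbb Z_2$. The unbroken group has two components, which send $e_4$ to $\pm e_4$. The identity component is
\begin{equation}
\mathcal H_0={\rm SU}(4)_L\times{\rm SU}(3)_R\times{\rm SU}(2)_L\times{\rm U}(1)'' .
\end{equation}
The first transition therefore produces $\mathbb Z_2$ strings, by the mechanism of \cite{KLSstrings}. Their tension is $\mu\approx\pi v_{10}^2$, up to a slowly varying function of the couplings. We use $\mu$ itself as the parameter; $G\mu=10^{-8}$ corresponds to $v_{10}\approx7\times10^{14}$ GeV.

\vspace{2mm}\noindent
$(2)$ \underline{\emph{No gauge boson barrier at $v_R$}}\\[1mm]
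The vev of $\Sigma_R$ is invariant under all of $\mathcal H_0$, so it breaks no further generator. In a background $\Sigma_R=\phi_Re_4/\sqrt2$, the heavy gauge bosons have masses
\begin{align}
m_{X_R}^2&=\tfrac14g_R^2\,(\phi_R^2+2v_{10}^2),\nonumber\\
m_{Z_R'}^2&=\tfrac14\big(g_1'^2+\tfrac32g_R^2\big)(\phi_R^2+4v_{10}^2).
\end{align}
The barrier responsible for peak (1) of \cite{Fornal} comes from loops of these bosons, evaluated without the $v_{10}$ terms. With those terms, $m/T\gtrsim10^6$ at PeV temperatures and the thermal loops are exponentially small. The zero temperature loops only renormalize the mass and quartic coupling, up to terms of order $\phi_R^6/v_{10}^2$. That peak is therefore absent when $v_{10}\gg v_R$. The two lower peaks are not removed by this argument.

A large $v_R$ is also unnecessary, because $\Phi_{10}$ already makes $X_R$ heavy. The potential allows the cubic terms $\kappa\,\Sigma_L\Sigma\Sigma_R^\dagger$ and $\kappa'\,\Sigma_R^T\Phi_{10}\Sigma_R$, and without tuning $\Sigma_R$ has a squared mass $M_R^2$ of order $\pm v_{10}^2$. For the positive sign it acquires only the negligible \emph{induced} vev
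\begin{equation}
v_R\simeq\frac{|\kappa|\,z\,v_Lv_\Sigma}{\sqrt2\,M_R^2}\ .
\end{equation}
We consider both an induced and an independent $v_R$. We assume that $\kappa$ and $\kappa'$ are not so small as to leave an almost massless scalar.

\vspace{2mm}\noindent
$(3)$ \underline{\emph{Walls}}\\[1mm]
The quantity $n^\dagger(\Sigma_L\Sigma)$ is invariant under $\mathcal H_0$ and changes sign when $n\to-n$. Its vev is $z\,v_Lv_\Sigma/2\neq0$, so the $\mathbb Z_2$ is broken at the leptoquark scale even if $v_R=0$. Since $n$ reverses sign around a string, every string becomes the edge of a domain wall.

\section{Scalar potential and wall tension}

Two convenient elements of $\mathcal G$ send $n\to-n$ and leave $\Phi_{10}$ fixed. The first, $e^{2\pi iY'}$, flips the signs of $\Sigma_L$ and $\Sigma_R$. The second, $-1\in{\rm SU}(4)_R$, flips the signs of $\Sigma$ and $\Sigma_R$. Choose either one, and multiply the flipped vevs by a profile $\xi(y)$ running from $-1$ to $1$. Keep the other scalars at their vevs and set the gauge fields to zero.

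Along this path the renormalizable potential is an even quartic polynomial in $\xi$ that is stationary at $\xi=1$. The energy density above the vacuum is thus
\begin{equation}
\tfrac12w^2\xi'^2+\tfrac14\lambda w^4(1-\xi^2)^2 .
\end{equation}
Here $w^2/2$ is the squared norm of the flipped vevs, and $\lambda w^4/4$ is the quartic part of the potential evaluated on them alone. The least-tension wall, which we take to be the one that forms, cannot be heavier than the best profile on this path. Hence
\begin{equation}\label{sigma}
\sigma_{\rm wall}\le\sqrt{\tfrac{\lambda}{2}}\,w^3\!\int_{-1}^1\!d\xi\,(1-\xi^2)=\frac{2\sqrt2}{3}\sqrt\lambda\,w^3 .
\end{equation}

The self-couplings are $\lambda_{L,R}|\Sigma_{L,R}|^4$, $\lambda_\Sigma({\rm Tr}\,\Sigma\Sigma^\dagger)^2$ and $\lambda'_\Sigma{\rm Tr}(\Sigma\Sigma^\dagger)^2$. For an induced $v_R$, the first path gives $w=v_L$ and $\lambda=\lambda_L$. The second gives, for $z\ll1$, $w^2=3v_\Sigma^2$ and $\lambda=\lambda_\Sigma+\lambda_\Sigma'/3$. If instead $v_R$ dominates, then $w\simeq v_R$ and $\lambda\simeq\lambda_R$.

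Combining the first path with Eq.\,(\ref{vL}), we obtain for an induced $v_R$
\begin{equation}\label{sflavor}
\sigma_{\rm wall}^{1/3}\le111\ {\rm TeV}\ \lambda_L^{1/6}\sqrt{0.1/|\Delta C|}\ .
\end{equation}
This tree-level bound does not depend on any other coupling of the scalar potential. From now on, $\sigma$ denotes any upper bound on $\sigma_{\rm wall}$.

\section{String loops}

An order of magnitude estimate shows why the wall motion matters. A wall that reflects a fraction $\mathcal R$ of the plasma feels a pressure of order $\mathcal R\rho$, where $\rho=3/(32\pi Gt^2)$. At $t\sim\mu/\sigma$ this exceeds the tension force $\sigma/t$ unless $\mathcal R\lesssim30\,G\mu$. Even a very weak coupling to SM particles can therefore change the evolution. We now derive bounds that do not involve $\mathcal R$.

For loops much smaller than the horizon we may use flat spacetime. The edge of a thin wall obeys \cite{CG}
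\begin{equation}\label{edge}
\mu\,\Box X^\nu=\sigma_{\rm wall}\,N^\nu ,
\end{equation}
where $\Box$ is the worldsheet wave operator and $N^\nu=(N^0,\bm N)$ is the unit spacelike normal to the worldsheet that points into the wall. Friction acts on the area of the wall. It can affect the string only through the direction of $N^\nu$, which we leave arbitrary.

Introduce null worldsheet coordinates $u_\pm$ and write $\partial_\pm X^\nu=t_\pm(1,\bm p_\pm)$, with $|\bm p_\pm|=1$. The string velocity is $\bm V=(\bm p_++\bm p_-)/2$, and $1-\bm p_+\!\cdot\bm p_-=2(1-V^2)$. Equation (\ref{edge}) becomes
\begin{equation}\label{null}
\partial_+\partial_-X^\nu=\frac{\sigma_{\rm wall}}{\mu}\,t_+t_-(1-V^2)\,N^\nu .
\end{equation}
Orthogonality to the worldsheet gives $N^0=\bm N\cdot\bm p_\pm=\bm N\cdot\bm V$. Together with $\bm N^2=1+(N^0)^2$, this implies
\begin{equation}
|N^0|\le\frac{V}{\sqrt{1-V^2}}\ ,\qquad|\bm N-N^0\bm p_\pm|=1 .
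\end{equation}
Let $D=t_-^{-1}\partial_-$ be the time derivative at fixed $u_+$. The components of Eq.\,(\ref{null}) are
\begin{align}
D\ln t_+&=\frac{\sigma_{\rm wall}}{\mu}(1-V^2)\,N^0 ,\nonumber\\
D\bm p_+&=\frac{\sigma_{\rm wall}}{\mu}(1-V^2)(\bm N-N^0\bm p_+) .
\end{align}
Since $V\sqrt{1-V^2}\le\frac12$, we find
\begin{equation}\label{local}
|D\ln t_+|\le\frac1\tau\ ,\qquad|D\bm p_+|\le\frac2\tau\ ,\qquad\tau\equiv\frac{2\mu}{\sigma}\ ,
\end{equation}
and likewise for the other movers.

At fixed time, $|d\bm X|=2\sqrt{1-V^2}\,t_+|du_+|$. The loop energy is therefore $\mu\ell$, with $\ell=2\oint t_+du_+$. By Eq.\,(\ref{local}), the wall changes $\ell$ at a rate of at most $\ell/\tau$. Adding the gravitational wave power $\Gamma G\mu^2$, we arrive at
\begin{equation}\label{loss}
\left|\frac{d\ell}{dt}+\gamma\right|\le\frac{\ell}{\tau}\ ,\qquad\gamma\equiv\Gamma G\mu .
\end{equation}
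The largest loss occurs when a string with $V^2=\frac12$ leaves behind it a wall frozen in the plasma. Thus even infinite friction on the wall cannot drain a loop in a time much shorter than $\tau$.

In our examples the temperature at $t=\tau$ is below $2\times10^{-3}\sigma^{1/3}$. Thermal corrections to the wall tension, and the direct plasma force $\sim T^3$ on the string, are then negligible.

\section{Gravitational wave signals}

We make the following assumptions, all standard in calculations of string backgrounds. None of them specifies the motion of the walls.

\vspace{2mm}\noindent
$(1)$ \underline{\emph{Loop production}}\\[1mm]
The strings form after inflation and behave as Nambu-Goto strings. Until $t=\tau/10$ they produce the scaling loop population of \cite{BOS}. The comoving number of loops with initial length $\ell_0$, present from the time $t_0=\ell_0/\alpha$ on, is
\begin{equation}\label{dN}
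dn=A\,a(t_0)^3\,t_0^{-3/2}\,\ell_0^{-5/2}\,d\ell_0 ,
\end{equation}
with $A=0.18$, $\alpha=0.1$ and $a=1$ today. During this period the wall force $\sigma$ is small compared with the curvature force $\mu/t$.

\vspace{2mm}\noindent
$(2)$ \underline{\emph{Loop emission}}\\[1mm]
Until it evaporates, a loop radiates the power $P_kG\mu^2$ at the frequency $2k/\ell$, with $\sum_kP_k=\Gamma$. Fragmentation and Doppler shifts are neglected. For numerical values we take $\Gamma=50$ \cite{BO} and the cusp spectrum $P_k=\Gamma k^{-4/3}/\zeta(\frac43)$. We also give a version of the bound that needs this assumption only for $t\le\tau/10$.

\vspace{2mm}\noindent
$(3)$ \underline{\emph{Expansion}}\\[1mm]
Up to $t=4\tau$ the universe is radiation dominated and adiabatic. The number of degrees of freedom $g_*$ decreases with time and lies between $10.75$ and $274$, the largest value in \cite{Fornal}. This excludes strong supercooling but allows phase transitions of any order. One then has $d(a^2)/dt=2H_r(274/g_*)^{1/6}$, where
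\begin{equation}
h^2H_r^2/H_0^2=1.64\times10^{-5}\,(100/274)^{1/3} ,
\end{equation}
or $H_r=1.11\times10^{-20}$ Hz. It follows that $a^2/t$ is nondecreasing and that
\begin{equation}\label{ab}
1\le\frac{a(t)}{\sqrt{2H_rt}}\le b\ ,\qquad b=\Big(\frac{274}{10.75}\Big)^{1/12}\!\!=1.31 .
\end{equation}

\vspace{2mm}
To state the result, define
\begin{equation}\label{defs}
\Omega_\infty=\frac{128\pi A}{9\sqrt b}\frac{H_r^2}{H_0^2}\sqrt{\frac{G\mu}{\Gamma}}\ ,\qquad
f_w=\frac2\gamma\sqrt{\frac{H_r\sigma}{\mu}}\ .
\end{equation}
Apart from the factor $b^{-1/2}$, $\Omega_\infty$ is the known plateau of stable strings \cite{Auclair}. We will show that for all loop histories obeying Eq.\,(\ref{loss}),
\begin{equation}\label{main}
\Omega_{\rm GW}(f)\ \ge\ c\,\Omega_\infty\sum_k\frac{P_k}{\Gamma}\left(1+\frac{kf_w}{f}\right)^{-3/2},
\end{equation}
where the sum runs over the harmonics satisfying
\begin{equation}\label{range}
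1+\frac{kf_w}{2f}\le\frac{\alpha}{b\,e^8\gamma}\simeq\frac{5.1\times10^{-7}}{G\mu}\ .
\end{equation}
The constant is $c=2/3$. If assumption (2) is used only for $t\le\tau/10$, the bound holds with $c=1/9$.

\emph{A single loop.} Fix $k$ and $f$, and let $L(t)=2ka(t)/f$. Harmonic $k$ is observed today at the frequency $f$ if it was emitted when $\ell=L$. By Eq.\,(\ref{loss}),
\begin{equation}
\left|\frac{d}{dt}\ln\frac{2ka}{\ell}\right|\le H+\frac\gamma\ell+\frac1\tau\ ,
\end{equation}
where $H$ is the Hubble rate. A loop with $\ell=L$ at the time $t_c$ therefore contributes a present energy per unit $\ln f$ of at least $P_kG\mu^2\,W(t_c)$, where
\begin{equation}
W(t)=\frac{a}{H+\gamma/L+1/\tau}\ .
\end{equation}
The function $W$ increases with time, because $a$ and $L$ grow while $H$ falls.

Equation (\ref{loss}) also shows that $(\ell+\gamma\tau)e^{t/\tau}$ never decreases. Hence
\begin{equation}
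\ell(t)\ge\bar\ell(t)\equiv(\ell_0+\gamma\tau)\,e^{-t/\tau}-\gamma\tau .
\end{equation}
Let $\bar t$ be the unique time at which $\bar\ell=L$, and suppose that $t_0\le\bar t$. The actual loop has $\ell\ge L$ at $\bar t$ and later evaporates, so it has $\ell=L$ at some $t_c\ge\bar t$. Its contribution is thus at least $P_kG\mu^2\,W(\bar t)$, whatever the wall does.

\emph{Sum over loops.} We label the loops by $\bar t$, drop the bar and set $s=t/\tau$. Then
\begin{align}
\ell_0&=(L+\gamma\tau)\,e^s-\gamma\tau\le e^s(L+\gamma t),\label{l0}\\
\frac{d\ell_0}{dt}&=e^s\Big(HL+\frac L\tau+\gamma\Big)=\frac{e^saL}{W}\ .
\end{align}
Using Eqs.\,(\ref{dN}) and (\ref{ab}), the energy density in harmonic $k$ obeys
\begin{equation}\label{rho}
\frac{d\rho_k}{d\ln f}\ge P_kG\mu^2A\,(2H_r)^{\frac32}\!\int\!dt\,\frac{a\,L\,e^{-3s/2}}{(L+\gamma t)^{5/2}}\ ,
\end{equation}
where the integral covers any set of loops with $t_0\le t$ and $t_0\le\tau/10$. Multiplying $a$ and $L$ by a common factor between $1$ and $b$ reduces the integrand by at most $b^{-1/2}$. We may therefore set $a=\sqrt{2H_rt}$ at the cost of this factor.

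With that choice $L/(\gamma t)=r/\sqrt s$, where $r=kf_w/f$. Define
\begin{equation}
F(s)=\Big(1+\frac{r}{\sqrt s}\Big)^{-3/2}=\frac{s^{3/4}}{(\sqrt s+r)^{3/2}}\ .
\end{equation}
Direct differentiation gives
\begin{equation}
\frac{(2H_r)^{3/2}\,a\,L\,dt}{(L+\gamma t)^{5/2}}=\frac{16}{3}\frac{H_r^2}{\gamma^{3/2}}\,dF .
\end{equation}
Dividing Eq.\,(\ref{rho}) by the critical density $3H_0^2/(8\pi G)$, we obtain
\begin{equation}\label{I}
\Omega_k\ge\Omega_\infty\frac{P_k}{\Gamma}\,I ,\qquad I=\int_{s_1}^{4}e^{-3s/2}\,dF(s) .
\end{equation}

We choose $s_1$ by $F(s_1)=e^{-6}F(4)$, i.e., $1+r/\sqrt{s_1}=e^4(1+r/2)$. All loops with $s_1\le s\le4$ may be counted. Indeed, Eqs.\,(\ref{ab}), (\ref{l0}) and (\ref{range}) give
\begin{equation}
\ell_0\le b\,e^4\gamma t\Big(1+\frac r{\sqrt s}\Big)\le b\,e^8\gamma t\Big(1+\frac r2\Big)\le\alpha t ,
\end{equation}
so $t_0\le t$. The largest of these loops has $s=4$, and the first inequality shows that it is born before $4e^{-4}\tau<\tau/10$.

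\emph{The constant.} Extending the integral $I$ down to $s=0$ adds at most $F(s_1)$. After an integration by parts, this cancels against the boundary term $e^{-6}F(4)$. Hence
\begin{equation}
I\ge\frac32\int_0^4\!ds\,\frac{s^{3/4}e^{-3s/2}}{(\sqrt s+r)^{3/2}}\ge m_0\Big(\frac{m_1}{m_0}+r\Big)^{-3/2},
\end{equation}
where the second step is Jensen's inequality and
\begin{equation}
m_j=\frac32\int_0^4\!ds\,s^{\frac34+\frac j2}\,e^{-3s/2} .
\end{equation}
Taken over $(0,\infty)$, these are gamma function integrals equal to $0.6781$ and $0.6825$. Replace the powers of $s$ by their tangents at $s=4$. The part with $s>4$ is then at most $\frac98\,4^{3/4}e^{-6}$ for $j=0$, and at least $\frac{29}{24}\,4^{5/4}e^{-6}$ for $j=1$. This gives
\begin{equation}
m_1<0.666<\tfrac23<0.670<m_0 .
\end{equation}
Therefore $I\ge\frac23(1+r)^{-3/2}$, which proves Eq.\,(\ref{main}) with $c=2/3$.

\emph{Early emission only.} Over a time longer than $\tau$, the wall could deform a loop enough to alter $P_k$ or to split it. Before $t_*=\tau/10$, by Eq.\,(\ref{local}), it rotates the left and right movers by at most $0.2$ rad and stretches them by at most $11\%$. It is therefore useful to have a bound that relies on this interval alone.

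Keep only the loops with $s_1\le s\le0.07$. Equation (\ref{l0}) and the monotonicity of $a^2/t$ give
\begin{equation}
\ell_0\le e^{0.07}\sqrt{0.7}\,\big[L(t_*)+\gamma t_*\big].
\end{equation}
The upper limit on $d\ell/dt$ in Eq.\,(\ref{loss}) gives
\begin{equation}
\ell(t_*)+\gamma t_*\le\big(e^{0.1}+\gamma/\alpha\big)\,\ell_0 .
\end{equation}
Since $\gamma/\alpha<e^{-8}$ by Eq.\,(\ref{range}), the product of the two prefactors is below $0.993$. Thus $\ell(t_*)<L(t_*)$, and each of these loops has $t_c<t_*$. We may then use Eq.\,(\ref{I}) with the upper limit $0.07$. Because $F(s)/s^{3/4}$ decreases with $s$,
\begin{align}
I&\ge e^{-0.105}F(0.07)-e^{-6}F(4)\nonumber\\
&\ge\big(0.07^{3/4}e^{-0.105}-4^{3/4}e^{-6}\big)F(1)>\tfrac19F(1).
\end{align}
This proves Eq.\,(\ref{main}) with $c=1/9$.

\vspace{2mm}
The bound with $c=2/3$ is close to the best one that follows from Eq.\,(\ref{loss}). For constant $g_*$, the history of fastest loss gives the same $f^{3/2}$ tail with $0.678$ in place of $2/3$. This slope is familiar from string spectra whose emission is switched off by hand \cite{BDMS}. Here it is a lower limit derived from the equation of motion. If the walls dissipate no energy, the plateau continues down to $f\sim\sqrt{\gamma/\alpha}\,f_w$ \cite{Dunsky}, and the signal lies above our bound.

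The loops used in the proof are born well inside the scaling regime. Indeed, $\ell_0\ge L$ and Eq.\,(\ref{range}) give $t_0\ge8be^4H_r/(\alpha f)^2$, which is $10^{-18}$ s at $25$ Hz. Friction on the strings themselves ends before $10^{-23}$ s for $G\mu\ge10^{-10}$ \cite{GS}.

\begin{table*}[t]
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Scenario & $\sigma^{1/3}$ [TeV] & $G\mu=10^{-10}$ & $10^{-9}$ & $10^{-8}$ & $10^{-7}$\\
\hline\hline
(A) $v_\Sigma=7$ TeV, $\lambda_\Sigma=\lambda'_\Sigma=0.036$, $z\ll1$ & 7.2 & $5.5\times10^{-13}$ & $4.4\times10^{-11}$ & $2.1\times10^{-10}$ & $6.7\times10^{-10}$\\
\hline
(B) $|\Delta C|\ge0.1$, $\lambda_L\le1$ & 111 & $1.3\times10^{-15}$ & $7.0\times10^{-13}$ & $1.0\times10^{-10}$ & $6.5\times10^{-10}$\\
\hline
(C) $|\Delta C|\ge0.02$, $\lambda_L\le1$ & 248 & $2.2\times10^{-16}$ & $1.2\times10^{-13}$ & $3.9\times10^{-11}$ & $6.1\times10^{-10}$\\
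\hline
(D) $v_R=5$ PeV, $\lambda_R=0.011$ & 2320 & -- & -- & $4.4\times10^{-13}$ & $1.3\times10^{-10}$\\
\hline
\end{tabular}
\caption{Lower bounds on $h^2\Omega_{\rm GW}$ at $25$ Hz from Eq.\,(\ref{num}). Scenarios (A)--(C) have an induced $v_R$. The values in (A) and (D) are the benchmark parameters of \cite{Fornal}. Scenarios (B) and (C) correspond to shifts in $R_K$ of at least $5\%$ and $1\%$. A dash means that Eq.\,(\ref{range}) is not satisfied. For $c=1/9$, divide all bounds by six.}
\label{tab}
\end{table*}

We now apply the result to the Left-Right SU(4) Model. Keeping only $k=1$ and taking $c=2/3$, we find
\begin{align}
h^2\Omega_{\rm GW}&\ge6.8\times10^{-11}\Big(\frac{G\mu}{10^{-9}}\Big)^{\frac12}\Big(1+\frac{f_w}{f}\Big)^{-\frac32},\nonumber\\
f_w&\simeq13.5\ {\rm Hz}\,\Big(\frac{\sigma^{1/3}}{10\ {\rm TeV}}\,\frac{10^{-9}}{G\mu}\Big)^{\frac32}.\label{num}
\end{align}
For an induced $v_R$, Eq.\,(\ref{sflavor}) allows us to use
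\begin{equation}\label{fflavor}
f_w=0.50\ {\rm kHz}\ \lambda_L^{1/4}\Big(\frac{0.1}{|\Delta C|}\Big)^{\frac34}\Big(\frac{10^{-9}}{G\mu}\Big)^{\frac32}.
\end{equation}
A larger violation of lepton universality thus guarantees a larger signal. Table \ref{tab} lists the bounds at $25$ Hz.

For comparison, the benchmark parameters and sound wave formula of \cite{Fornal} put peak (1) at $h^2\Omega_{\rm GW}\simeq2.7\times10^{-11}$ and $f\simeq44$ Hz, which that work found to be within reach of ET and CE. Our lower bound exceeds this height already at $25$ Hz, for $G\mu\ge10^{-9}$ in scenario (A) and for $G\mu\ge10^{-8}$ in scenarios (B) and (C). The latter two allow any $\lambda_L\le1$ and extend to $v_L\approx250$ TeV, compared with $v_L\lesssim46$ TeV in \cite{Fornal}. Raising the ${\rm SU}(4)_R$ breaking scale, which moved peak (1) out of reach, now strengthens the signal.

The bound can also be inverted. Suppose that a search establishes $h^2\Omega_{\rm GW}<10^{-12}$ at $25$ Hz. For $G\mu=10^{-8}$, Eq.\,(\ref{num}) then requires $f_w>0.87$ kHz. For an induced $v_R$ and $\lambda_L\le1$, this means
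\begin{equation}
v_L>1.6\ {\rm PeV},\qquad|\Delta C|<5\times10^{-4},
\end{equation}
far beyond the precision of $R_K$ measurements. Like any cosmological search at this level, it would require removing the compact binary foreground, $\Omega\approx6\times10^{-10}$ \cite{LVK26,Zhong}. Present data already reach the largest tensions. At $G\mu=2\times10^{-7}$, the first ten harmonics in scenario (C) give $h^2\Omega_{\rm GW}>1.9\times10^{-9}$. This exceeds the LIGO-Virgo-KAGRA limit on a flat spectrum, $h^2\Omega_{\rm GW}\lesssim1.3\times10^{-9}$ \cite{LVK25}.

Finally, we note what the result does not cover. At $v_{10}=10^{13}$ GeV, the value quoted in \cite{Fornal}, the bound is at most about $10^{-17}$ in our scenarios and guarantees no detection. It becomes useful for $v_{10}\gtrsim10^{14}$ GeV. This range includes $v_{10}\sim10^{15}$ GeV, for which the seesaw relation $m_\nu\sim(246\ {\rm GeV})^2/v_{10}$ gives $0.05$ eV. A large independent $v_R$ removes the link to flavor, as in scenario (D). There is no bound if inflation dilutes the strings, or if loops decay mainly through currents or particle emission, as some field theory simulations suggest \cite{Hindmarsh}.

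\section{Conclusions}

A domain wall pulls on the string at its edge with a force no larger than its tension, however strongly it is coupled to the plasma. We have turned this fact into a lower bound on the gravitational wave spectrum of walls bounded by strings. The bound is a plateau with an $f^{3/2}$ tail, given in closed form by the two tensions. It applies equally to the walls of left-right symmetric and SO(10) theories.

In the Left-Right SU(4) Model, the seesaw vev replaces the PeV-scale transition of \cite{Fornal} with a network of this type. When $v_R$ is induced, the size of lepton universality violation limits the wall tension and so sets a minimal signal in the ET and CE band, without any first order transition. If strings with $G\mu\gtrsim10^{-8}$ formed after inflation, a percent-level shift in $R_K$ would have to be accompanied by a background stronger than the peak predicted earlier. The absence of such a background would push the leptoquark scale into the PeV range.

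\end{document}
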